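# Short proofs for multiobjective Max-TSP and MaxSAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glaßer, Reitwießner and Witek proved that, for any fixed number of objectives, maximum TSP is randomized $1/2$-approximable on directed graphs and randomized $2/3$-approximable on undirected graphs, and that MaxSAT is $1/2$-approximable. Their proofs rest on a multicolour Beck–Fiala theorem. We give short proofs of all three results. Our only rounding tool is the fact that a basic solution of a linear system has no more nonzero entries than there are equations. For MaxSAT we prove more: one explicit polynomial-size list of assignments works for all formulas and all weights.

## 1. Introduction

Fix $k\ge 1$. Weights are vectors in $\mathbb N^k$, written in binary and compared coordinatewise. The weight $w(X)$ of a set $X$ is the sum of the weights of its elements.

In *$k$-MaxATSP* and *$k$-MaxSTSP* the input is a complete directed or undirected graph, respectively, with edge weights. The solutions are the tours (Hamiltonian cycles). In *$k$-MaxSAT* the input is a CNF formula with clause weights. The weight of a truth assignment is the total weight of the clauses it satisfies.

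A set of solutions is an *$\alpha$-approximate Pareto set* if, for every solution $R$, it contains a solution $T$ with $w(T)\ge\alpha\,w(R)$. An *$\alpha$-approximation* computes such a set in polynomial time. A randomized one must succeed with probability at least $1/2$.

**Theorem 1** (Glaßer, Reitwießner and Witek [GRW11]). *For every fixed $k\ge1$:*

* *(a) $k$-MaxATSP has a randomized $1/2$-approximation.*
* *(b) $k$-MaxSTSP has a randomized $2/3$-approximation.*
* *(c) $k$-MaxSAT has a deterministic $1/2$-approximation.*

### Previous work

For $k=1$, the ratios in (a) and (b) come from deleting the lightest edge of each cycle in a maximum cycle cover [FNW79]. For general $k$, Manthey [Man09] obtained $1/2-\varepsilon$ and $2/3-\varepsilon$. Parts (a) and (c) were first proved in [GRW10], using topological degree theory.

The simplest proof of the whole theorem that I know is the one in [GRW11]; see also the dissertations [Rei11, Wit14]. It uses Doerr and Srivastav's multicolour extension [DS03] of the Beck–Fiala theorem. Its MaxSAT algorithm enumerates $n^{O(k^2)}$ partial assignments, where $n$ is the number of variables. For clauses of bounded width, Bhangale, Kopparty and Sachdeva [BKS15] obtain the ratio $3/4-\varepsilon$ by a more involved argument.

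### What is new

1. **No discrepancy theorem or topology is needed.** The iterative Beck–Fiala rounding, with its invariants and row scaling, is replaced by a count of nonzero entries (Lemma 2).

2. **For TSP, heavy edges need not be protected from deletion.** The proof in [GRW11] guesses two edge sets, one heavy and one for padding. It then confines the rounding to a path of light edges in every cycle. We guess one set and round the uniform distribution on each whole cycle. The guessed edges lie on cycles of length at least four, and this alone pays for all errors.

3. **For MaxSAT, there is no error to pay for.** The proof in [GRW11] greedily selects $4k^2$ important variables, deduces forced values for others, and compensates for a rounding error. We need none of these steps, because we round towards the assignment being approximated. This also strengthens (c): the output is a list of $n^{O(k)}$ assignments that depends only on $n$ and $k$.

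Several ingredients are known. Lemma 2 is the linear programming form of the Shapley–Folkman lemma [Sta69], and similar counting is standard in multiobjective optimization [GRSZ14]. Guessing heavy edges and zeroing large weights follows [Man09]. Forcing edges by an extra objective, and charging additive errors to them, follows [GRW11]. The induction in Lemma 4 adapts the interval-halving method of Alon and Graur [AG20]; our observation is that it has only polynomially many outcomes over all inputs.

### Results used without proof

We use that a basic feasible solution of a feasible rational system $Ay=b$, $y\ge0$ can be found in polynomial time [GLS88].

For (a) and (b) we also use the standard subroutine on which [Man09] and [GRW11] are built. A *cycle cover* is a set of vertex-disjoint cycles covering all vertices, viewed as a set of edges. Each cycle has at least $c$ edges, where $c=2$ in directed graphs and $c=3$ in undirected graphs.

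**Cycle cover scheme** ([PY00, MR09]; see [Man09] for the maximization form). *Fix the number of objectives. There is a randomized algorithm that takes a weighted complete directed or undirected graph and $\varepsilon>0$, and runs in time polynomial in the input size and $1/\varepsilon$. It returns a set of cycle covers which, with probability at least $1/2$, is a $(1-\varepsilon)$-approximate Pareto set of cycle covers.*

## 2. The rounding lemma

**Lemma 2.** *Let $Z_1,\dots,Z_r$ be disjoint finite sets whose elements $e$ carry vectors $a(e)\in\mathbb Q^k$. Let $y=(y_e)$ consist of a rational probability distribution on each $Z_j$. In polynomial time we can change these distributions, preserving $\sum_e y_e\,a(e)$, so that all but at most $k$ of them are concentrated on a single element.*

*Proof.* Let $b=\sum_e y_e\,a(e)$. The system

$$z\ge0,\qquad \sum_{e\in Z_j}z_e=1\quad(1\le j\le r),\qquad \sum_e z_e\,a(e)=b$$

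is feasible and has $r+k$ equations. A basic feasible solution therefore has at most $r+k$ nonzero entries. Each $Z_j$ contains at least one of them, so at most $k$ of the sets contain more than one. ∎

## 3. Maximum TSP: proof of (a) and (b)

We prove the ratio $1-1/c$ for $c=2$ and $c=3$ together. In the next lemma, $Z$ ranges over the cycles of $C$.

**Lemma 3.** *Let $C$ be a cycle cover of a complete graph, and let $\delta\in\mathbb Q_{\ge0}^k$. Suppose that every cycle of $C$ has an edge $e$ with $w(e)\le\delta$. Then in polynomial time we can find a tour $T$ with*

$$w(T)\ \ge\ w(C)-\sum_Z\frac{w(Z)}{|Z|}-k\delta .$$

*Proof.* Apply Lemma 2 with $a=w$ to the uniform distributions on the cycles. Whenever a resulting distribution is concentrated on one edge, delete that edge. Since weights are nonnegative, these edges weigh at most $\sum_Z w(Z)/|Z|$ in total. At most $k$ cycles remain. From each of them delete an edge of weight at most $\delta$. Join the resulting paths into a tour. ∎

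### Algorithm

Let $n$ be the number of vertices and put $t=12(k+1)$. If $n\le3kt$, output all tours. Otherwise, do the following for every set $F$ of at most $3kt$ edges that contains no cycle.

1. Put $\delta=w(F)/t$. Let $w'(e)=w(e)$ if $e\in F$ or $w(e)\le\delta$, and let $w'(e)=0$ otherwise.
2. Run the cycle cover scheme with $\varepsilon=1/n$ for the $k+1$ objectives $\big(w'(C),\,|C\cap F|\big)$.
3. Apply Lemma 3, with weights $w'$, to each cover returned, and output the resulting tour.

Lemma 3 applies because every cycle has an edge outside $F$, and every such edge satisfies $w'(e)\le\delta$.

The number $N$ of sets $F$ is $n^{O(k^2)}$. Repeat each call in step 2 $\lceil\log_2(2N)\rceil$ times and take the union of the results. The total time is polynomial, and with probability at least $1/2$ step 2 succeeds for every $F$. Assume that it does.

### Analysis

Let $R$ be any tour. For each objective $i$, mark $t$ edges of $R$ with the largest $w_i$, breaking ties arbitrarily. Let $F$ consist of the marked edges together with their two neighbouring edges on $R$. Then $|F|\le3kt<n$. So $F$ is a proper subset of $R$, contains no cycle, and is tried by the algorithm.

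The number $\delta_i=w_i(F)/t$ is at least the average of the $t$ largest values of $w_i$ on $R$. It follows that $w(R)/n\le\delta$, and that $w(e)\le\delta$ for every $e\in R\setminus F$. In particular, $w'(R)=w(R)$. As $R$ is itself a cycle cover, step 2 returns a cover $C$ with

$$w'(C)\ge\Big(1-\frac1n\Big)w(R)\ge w(R)-\delta
\qquad\text{and}\qquad
|C\cap F|\ge\Big(1-\frac1n\Big)|F|>|F|-1 .$$

Thus $F\subseteq C$. Every edge of $F$ lies on a three-edge path in $F$, so its cycle in $C$ has length at least $4$. All cycles have length at least $c$. Since $\frac1c-\frac14\ge\frac1{12}$ and $w'(F)=12(k+1)\delta$, we get

$$\sum_Z\frac{w'(Z)}{|Z|}\ \le\ \frac{w'(C)-w'(F)}{c}+\frac{w'(F)}{4}\ \le\ \frac{w'(C)}{c}-(k+1)\delta .$$

By Lemma 3, the tour $T$ obtained from $C$ satisfies

$$w(T)\ \ge\ w'(T)\ \ge\ \Big(1-\frac1c\Big)w'(C)+\delta\ \ge\ \Big(1-\frac1c\Big)w(R).$$

This proves (a) and (b). ∎

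## 4. MaxSAT: proof of (c)

Write truth values as $\pm1$. After adding fewer than $n$ unused variables, we may assume that $n=2^d$.

### Algorithm

Define sets $P_\ell$ of strings of length $2^\ell$ over $\{+,-,*\}$ as follows. Let $P_0=\{*\}$. To form $P_{\ell+1}$, take each $p\in P_\ell$ and write it twice, giving $pp$. Then replace some stars (possibly none) by signs, in every way that leaves at most $k$ stars.

Output every assignment obtained from a string in $P_d$ by replacing all its stars by signs.

Each string $pp$ has at most $2k$ stars, so $|P_{\ell+1}|\le3^{2k}|P_\ell|$. Hence the output has at most $2^k\,9^{kd}=n^{O(k)}$ assignments and is computed in time $n^{O(k)}$. It does not depend on the formula or the weights.

### Analysis

The *pattern* of a vector with entries in $[-1,1]$ is the string that has $+$ for each entry $1$, $-$ for each entry $-1$, and $*$ for every other entry.

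**Lemma 4.** *For all $u_1,\dots,u_{2^\ell}\in\mathbb Q^k$ there is a rational $x\in[-1,1]^{2^\ell}$ with $\sum_jx_ju_j=0$ whose pattern lies in $P_\ell$.*

*Proof.* For $\ell=0$ take $x=0$. For the step from $\ell$ to $\ell+1$, put $m=2^\ell$. Apply the induction hypothesis to the $m$ vectors $u_j+u_{m+j}$, obtaining $x'$ with pattern $p\in P_\ell$. Then $x=(x',x')$ has pattern $pp$ and satisfies $\sum_jx_ju_j=0$.

At each star position, $x_ju_j$ is the mean of a two-point distribution that takes $\pm u_j$ with probability $(1\pm x_j)/2$. By Lemma 2 we can change these entries of $x$, preserving the sum, so that all but at most $k$ of them become $\pm1$. The new pattern lies in $P_{\ell+1}$. ∎

Let $\sigma\in\{\pm1\}^n$ be any assignment. Charge each clause satisfied by $\sigma$ to one variable whose value under $\sigma$ satisfies it. Let $a_j\in\mathbb N^k$ be the total weight charged to variable $j$, so that $\sum_ja_j=w(\sigma)$.

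Take $x$ from Lemma 4 for the vectors $u_j=\sigma_ja_j$. Set $\tau_j=x_j$ if $x_j=\pm1$, and $\tau_j=\sigma_j$ otherwise. Then $\tau$ is in the output, and $\tau_j\sigma_j\ge x_j\sigma_j$ for all $j$. Whenever $\tau_j=\sigma_j$, the assignment $\tau$ satisfies every clause charged to $j$. Therefore

$$w(\tau)\ \ge\ \sum_j\frac{1+\tau_j\sigma_j}{2}\,a_j\ \ge\ \frac12\,w(\sigma)+\frac12\sum_jx_ju_j .\tag{1}$$

The last sum is zero, which proves (c). ∎

### Remark: a shorter list

This remark is not needed for Theorem 1. If one allows a topological tool of the kind used in [GRW10], inequality (1) gives a sharper statement: *the assignments $(\tau_1,\dots,\tau_n)$ with at most $k-1$ sign changes form a $1/2$-approximate Pareto set for every instance.*

The Hobby–Rice theorem [HR65] states that, for any $m$ integrable real functions $f_i$ on an interval, there is a $\pm1$-valued step function $s$ with at most $m$ sign changes and $\int sf_i=0$ for all $i$. Let $(f_1,\dots,f_k)$ equal $u_j$ on $[j-1,j)$. Apply the theorem to $f_1,\dots,f_{k-1}$ on $[0,n]$, and negate $s$ if necessary so that $\int sf_k\ge0$.

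Put $x_j=\int_{j-1}^{j}s$ and define $\tau$ as above. Then $\sum_jx_ju_j\ge0$, so (1) gives $w(\tau)\ge w(\sigma)/2$. Each $\tau_j$ is a value that $s$ takes on $[j-1,j)$, because $s$ takes both values there when $|x_j|<1$. Hence $\tau$ has at most $k-1$ sign changes.

## References

[AG20] N. Alon and A. Graur. Efficient splitting of measures and necklaces. arXiv:2006.16613, 2020.

[BKS15] A. Bhangale, S. Kopparty and S. Sachdeva. Simultaneous approximation of constraint satisfaction problems. ICALP 2015. arXiv:1407.7759.

[DS03] B. Doerr and A. Srivastav. Multicolour discrepancies. *Combinatorics, Probability and Computing* 12 (2003), 365–399.

[FNW79] M. L. Fisher, G. L. Nemhauser and L. A. Wolsey. An analysis of approximations for finding a maximum weight Hamiltonian circuit. *Operations Research* 27 (1979), 799–809.

[GLS88] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.

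[GRSZ14] F. Grandoni, R. Ravi, M. Singh and R. Zenklusen. New approaches to multi-objective optimization. *Mathematical Programming* 146 (2014), 525–554.

[GRW10] C. Glaßer, C. Reitwießner and M. Witek. Balanced combinations of solutions in multi-objective optimization. arXiv:1007.5475, 2010.

[GRW11] C. Glaßer, C. Reitwießner and M. Witek. Applications of discrepancy theory in multiobjective approximation. FSTTCS 2011, LIPIcs 13, 55–65. arXiv:1107.0634.

[HR65] C. R. Hobby and J. R. Rice. A moment problem in $L_1$ approximation. *Proceedings of the AMS* 16 (1965), 665–670.

[Man09] B. Manthey. On approximating multi-criteria TSP. STACS 2009, LIPIcs 3, 637–648. Full version: arXiv:0711.2157.

[MR09] B. Manthey and L. S. Ram. Approximation algorithms for multi-criteria traveling salesman problems. *Algorithmica* 53 (2009), 69–88.

[PY00] C. H. Papadimitriou and M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. FOCS 2000, 86–92.

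[Rei11] C. Reitwießner. *Multiobjective Optimization and Language Equations.* Dissertation, Universität Würzburg, 2011.

[Sta69] R. M. Starr. Quasi-equilibria in markets with non-convex preferences. *Econometrica* 37 (1969), 25–38.

[Wit14] M. Witek. *Multiobjective Traveling Salesman Problems and Redundancy of Complete Sets.* Dissertation, Universität Würzburg, 2014.
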